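\documentclass[12pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage{titlesec}
\titleformat{\section}[block]{\large\normalfont\filcenter}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tb}{\bar\theta}
\newcommand{\uP}{\underline{P}}

\begin{document}
\title{How Much Is a Competitor Worth?\\ Designing a Public Option against Market Power}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A government with limited capacity competes with a monopolist that it cannot tax, subsidize, or regulate. I characterize what it can achieve by choosing how that capacity is allocated. A public option able to serve one quarter of the market reproduces Cournot duopoly for every regular demand curve and every marginal cost, under a single rule that depends on neither. No rule gives this guarantee with less capacity, and no free lottery gives it with any capacity short of the whole market. With $n$ firms, the exact capacity that replaces one more firm is $n^n/(n+1)^{n+1}$. I also characterize the price schedules that can be imposed on a privately informed monopolist, and I find the optimal rule when its cost is known to be zero.
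\end{abstract}

\section{Introduction}

Public housing, public clinics, and public pharmacies are often defended on the ground that they keep private suppliers in check. They do not always do so. Public pharmacies in Chile led private ones to raise their prices \citep{atal}. \citet{mekonnen} shows how limited capacity can produce such an outcome. When a free public option is rationed by lottery, a monopolist gains from crowding it, and an increase in public capacity can raise the private price and lower consumer surplus.

That analysis holds the lottery fixed. Yet a government also decides whom to serve, what to charge, and how much to release when private supply changes. This paper asks how much market power a public option of a given size can remove when all of these decisions are made well.

The key observation is that a firm's market power depends on how public supply \emph{responds} to its sales. If the public option replaces half of each unit that a monopolist withholds, the monopolist gains only half as much from withholding. A steep response uses up capacity quickly, however, and a government that does not know the firm's cost must respond over a wide range of sales. I determine exactly how much capacity is needed.

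The model has a unit mass of buyers with regularly distributed valuations, a monopolist with a privately known marginal cost $c$, and a public option with capacity $k$. The government commits to any allocation rule that respects its capacity and pays no cash to buyers. The monopolist then chooses any selling mechanism.

For an example, let valuations be uniform on $[0,1]$. A monopolist charges $(1+c)/2$, and Cournot duopolists charge $(1+2c)/3$. Against a free lottery, an active monopolist charges $(1+c-k)/2$. The lottery therefore needs $k=1/3$ to match the duopoly price at every cost.

Suppose instead that the government announces the following \emph{square-root rule}: if the monopolist sells $q$ units, the public option auctions $\sqrt q-q$ units. Total supply is then $Q=\sqrt q$, and the monopolist earns $Q^2(1-Q-c)$. It chooses $Q=2(1-c)/3$, which is the duopoly output. Since $\sqrt q-q\le 1/4$, one quarter of the market is enough capacity. Uniformity plays no role here. With inverse demand $P$, the monopolist maximizes $Q^2(P(Q)-c)$, and its first-order condition is that of a duopoly.

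The main result is that this rule works against every selling mechanism and that its capacity cannot be improved. If $k<1/4$, there is a regular market in which no rule leaves all buyers as well off as under duopoly at every cost, even if the rule is tailored to demand. For each given demand curve, the least capacity that reproduces duopoly is exactly one quarter of the largest duopoly output. Table~\ref{tab} summarizes the comparison.

\begin{table}[h]
\centering
\begin{tabular}{lcc}
\hline
 & Uniform valuations & Every regular distribution\\
\hline
Free lottery & $1/3$ & no $k<1$ suffices\\
Best rule & $1/6$ & $1/4$\\
\hline
\end{tabular}
\caption{Least capacity that leaves every buyer as well off as under duopoly, whatever the monopolist's cost.}
\label{tab}
\end{table}

The result rests on a description of all the residual demand curves that a public option can create. The same description gives a necessary and sufficient condition for any other price target to be attainable. It also solves the design problem when cost is known to be zero, the case studied by Mekonnen. There, one rule maximizes both consumer surplus and total surplus, every expansion lowers the price, and a small capacity $k$ yields gains of order $\sqrt k$. The effect of the lottery is at most of order $k$, and the lottery is Pareto dominated at every capacity.

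Finally, I extend the main result to oligopoly. Making $n$ firms behave like $n+1$ takes capacity $n^n/(n+1)^{n+1}$. For large $n$, this is about $1/e$ times the zero-cost output of the missing firm.

\subsection*{Related Literature:}
The environment is that of \citet{mekonnen}, with a general allocation rule and a private cost. \citet{besley}, \citet{kang}, and \citet{kangwatt24,kangwatt26} study public provision as a means of redistribution, with a competitive private market as their baseline. Here the private side sets its terms strategically. \citet{babaioff} study a seller who commits to a menu of lotteries ahead of a rival, but that seller maximizes her own revenue.

The idea of regulating an industry through the announced reaction of a public firm is due to \citet{harris}; see \citet{defraja} for a survey of the work that followed. Their public firm makes up any shortfall from the efficient output, so it must know that output and be able to cover the shortfall. I drop both requirements and prove matching upper and lower bounds on capacity. Adjustable supply also limits market power in uniform-price auctions \citep{mcadams}.

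The theory of regulation with unknown cost gives the regulator authority over the firm's transfers, prices, capacity, or menu \citep{baron,amador,zou,makimattila}. The government here has no such authority. Measuring a design against an additional competitor follows \citet{bk}.

I borrow several tools. Virtual values and their reading as marginal revenue come from \citet{myerson} and \citet{br}. The function $Q^N(P(Q)-c)$ is, up to a constant, the ordinal potential of the Cournot game \citep{monderer} at symmetric profiles. \citet{weyl} use rewards that are Cobb--Douglas in price and quantity to moderate a monopolist's pricing. The $\sqrt k$ rate reflects the familiar fact that a first-order departure from an optimum has a second-order private cost \citep{akerlof}.

Section~\ref{sec:model} sets up the model, and Section~\ref{sec:eq} reduces a rule to a residual demand curve. Section~\ref{sec:main} states the main results, Section~\ref{sec:ext} extends them, and Section~\ref{sec:conc} concludes. The Appendix contains the proofs.

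\section{Model}\label{sec:model}

\subsection*{Setup:}
A unit mass of risk-neutral buyers each want one unit of a good. Valuations $\theta\in\Theta=[0,\tb]$ are private and have distribution $F$.\footnote{\citet{mekonnen} also allows the lowest valuation to be positive. I assume that it is zero.} Throughout, $F$ is \emph{regular}: it has a continuous and positive density $f$, and $\varphi(\theta)\coloneqq\theta-(1-F(\theta))/f(\theta)$ is strictly increasing. Write $D\coloneqq1-F$ for demand, $P\coloneqq D^{-1}$ for inverse demand, and $R(z)\coloneqq zP(z)$ for revenue. Since $R'(z)=\varphi(P(z))$, regularity means that $R$ is strictly concave.

A monopolist produces at a constant marginal cost $c\in[0,\tb)$, which the government does not observe. A public option can supply up to $k\in(0,1)$ units, whose cost is sunk.

The public option offers a closed \emph{menu} of pairs $(y,\tau)$, where $y\in[0,1]$ is a probability of service and $\tau\ge0$ is an expected payment. The menu contains $(0,0)$. A buyer's payoff $u(\theta)=\max\{y\theta-\tau\}$ is convex, vanishes at zero, and has slopes in $[0,1]$. Reading its right derivative as a distribution function gives
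\[
u(\theta)=\E(\theta-r)^+
\]
for a random variable $r\in\Theta$, and almost every type $\theta$ is served with probability $\Pr(r\le\theta)$. Conversely, every such $r$ defines a menu. I therefore identify a menu with its \emph{random price} $r$, drawn separately for each buyer. The public option is closed if $r=\tb$. It is a free lottery if $r\in\{0,\tb\}$.

Let $\mu$ be the measure of valuations among the \emph{applicants}, the buyers whom the private market does not serve. A \emph{rule} assigns to each $\mu$ a random price that respects capacity:
\[
\E\,\mu([r,\tb])\le k .
\]
A rule can be run by asking applicants for their valuations, because no single report changes $\mu$. Mekonnen's lottery sets $r=0$ with probability $\min\{1,k/\mu(\Theta)\}$ and $r=\tb$ otherwise. An \emph{auction of $s\le\mu(\Theta)$ units} sets $r$ equal to the lowest price at which $\mu([r,\tb])=s$.

\subsection*{Timing:}
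The government commits to a rule. The monopolist, knowing $c$, then offers a measurable mechanism $(x,t)$. A buyer who reports $\theta$ pays $t(\theta)\ge0$ and is served with probability $x(\theta)$. Buyers who are not served go to the public option, so $d\mu=(1-x)\,dF$, and the rule determines $r$.

Given this fallback, private service is worth $v(\theta)\coloneqq\theta-u(\theta)=\E\min\{\theta,r\}$ to type $\theta$. The mechanism is \emph{feasible} if
\[
x(\theta)v(\theta)-t(\theta)\ge\max\{0,\;x(\theta')v(\theta)-t(\theta')\}\qquad\text{for all }\theta,\theta'\in\Theta .
\]
Its sales are $q\coloneqq\int x\,dF$, its revenue is $T\coloneqq\int t\,dF$, and buyers' payoffs are $U\coloneqq u+xv-t$. An \emph{equilibrium} at cost $c$ is a feasible mechanism that maximizes $T-cq$. The \emph{cutoff mechanism} with sales $q$ serves the types above $P(q)$ at the posted price $v(P(q))$. It is always feasible, because $v$ is nondecreasing.

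\section{Equilibrium}\label{sec:eq}

When the monopolist sells $q$, how far can the public option push down its price? The answer is the \emph{floor}
\begin{equation}\label{eq:floor}
\uP_k(q)\coloneqq\min\big\{\E\,P(q+S)\;:\;0\le S\le1-q,\ \ \E S\le k\big\},
\end{equation}
where the minimum is over random variables $S$. Equivalently, $\uP_k(q)$ is the convex envelope of $P$ on $[q,1]$, evaluated at $\min\{q+k,1\}$.

\begin{proposition}\label{prop:band}\leavevmode
\begin{enumerate}[$(a)$]
\item Under every rule and for every $q\in[0,1]$, the cutoff mechanism with sales $q$ has a price of at least $\uP_k(q)$, and no feasible mechanism with sales $q$ has revenue above $qP(q)$.
\item Let $\hat P$ be any function with $\uP_k\le\hat P\le P$. There is a rule under which, for every $q$, the cutoff mechanism with sales $q$ has price $\hat P(q)$ and maximizes revenue among all feasible mechanisms with sales $q$. The random price of this rule takes at most two values.
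\end{enumerate}
\end{proposition}

For the monopolist, then, a rule amounts to a residual demand curve, and the government can choose any curve between $\uP_k$ and $P$. Two tiers of public service are enough. The floor does not depend on $c$, so a single rule minimizes the profit of every type of firm. That lowest profit is
\[
\pi_k(c)\coloneqq\sup_{q\in[0,1]}q\,\big(\uP_k(q)-c\big).
\]

The rule that attains the floor depends on the curvature of demand. If $f$ is nonincreasing, then $P$ is convex and $\uP_k(q)=P(\min\{q+k,1\})$, so the government should auction its capacity. If $f$ is nondecreasing, then $P$ is concave and $\uP_k(q)=(1-k/(1-q))^+P(q)$, which is the residual demand under the free lottery. Minimizing profit is different from minimizing price, however. To induce a low price, the government should press hard when the firm sells little and ease off when it sells a lot.

\section{Main Results}\label{sec:main}

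Let $p(c)$ be a target price for each cost. A rule \emph{secures} $p$ if at each cost it has an equilibrium with $U(\theta)\ge\theta-p(c)$ for all $\theta$. Every buyer is then at least as well off as in a market with price $p(c)$. A rule \emph{replicates} $p$ if at each cost it has an equilibrium with $U(\theta)=(\theta-p(c))^+$ for all $\theta$. The allocation and the buyers' payments are then those of that market. These definitions ask for only one good equilibrium, which strengthens the impossibility results.

\subsection{Replacing a Competitor.}
For $N\ge1$, the function $\varphi_N(\theta)\coloneqq\theta-D(\theta)/(Nf(\theta))$ is continuous and strictly increasing. Without a public option, $N$ Cournot firms with cost $c$ charge and supply
\[
p_N(c)\coloneqq\varphi_N^{-1}(c),\qquad Q_N(c)\coloneqq D(p_N(c)).
\]
Let $m\coloneqq Q_N(0)\in(0,1)$ be their largest possible output.

Given $a\in(0,1)$ and a scale $M\in(0,1]$, the \emph{power rule} auctions
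\[
\big(M^{1-a}q^a-q\big)^+
\]
units when private sales are $q$. Its supply peaks at $q=Ma^{1/(1-a)}$, so it requires capacity $K(a)M$, where
\[
K(a)\coloneqq(1-a)\,a^{a/(1-a)} .
\]
The square-root rule has $a=1/2$ and $M=1$, and $K(1/2)=1/4$.

\begin{proposition}\label{prop:main}
Let $N\ge2$ and $a=1/N$.
\begin{enumerate}[$(a)$]
\item For any $M\in[m,1]$, the power rule replicates $p_N$ with capacity $K(a)M$. Moreover, every equilibrium at every cost has $U(\theta)=(\theta-p_N(c))^+$.
\item If $k<K(a)m$, no rule replicates $p_N$.
\item Some rule secures $p_N$ if and only if
\begin{equation}\label{eq:secure}
\uP_k(q)\le P\big(m^{1-a}q^a\big)\qquad\text{for all }q\in(0,1].
\end{equation}
When $f$ is nonincreasing, this holds if and only if $k\ge K(a)m$.
\end{enumerate}
\end{proposition}

The least capacity that replicates $N$-firm competition is thus $K(a)m$. Demand enters only through the scale $m$, and setting $M=1$ removes even that dependence. Public units are sold at $p_N(c)>c$, so the public option would cover its operating cost if it had the firm's technology.

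The lower bound comes from the firm's private information. A low-cost firm accepts a low price only if it would lose enough sales by charging the price intended for a slightly higher cost. That higher-cost firm must in turn be kept from imitating the next one. These constraints accumulate and cap private sales at every price, and the public option has to serve the remaining demand. The power rule with scale $m$ meets the cap exactly.

\begin{corollary}\label{cor:quarter}
If $k\ge1/4$, the square-root rule replicates duopoly for every regular $F$. If $k<1/4$, there is a regular $F$ for which no rule secures the duopoly price. For every $k<1$, there is a regular $F$ for which no rule that uses only free lotteries secures the duopoly price.
\end{corollary}

The last statement allows the number of units given away to depend on the applicants in any way. A free lottery spreads its capacity over all applicants, so a firm that sells to a few buyers with very high valuations loses only about a fraction $k$ of its revenue. An auction directs public units to the buyers closest to the firm's own customers.

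\subsection{Other Price Targets.}
Cournot prices are one family of targets among many. The next result treats any continuous, nondecreasing schedule between cost and the monopoly price $p_1(c)$. It also lets the government know that cost lies in an interval $[c_0,c_1]\subset[0,\tb)$, which may be a single point.

\begin{proposition}\label{prop:schedule}
Let $p$ be continuous and nondecreasing on $[c_0,c_1]$, with $c<p(c)\le p_1(c)$. Some rule secures $p$ on $[c_0,c_1]$ if and only if, for all $c\in[c_0,c_1]$,
\begin{equation}\label{eq:schedule}
\Pi(c)\coloneqq\big(p(c_0)-c_0\big)\,D(p(c_0))\,\exp\left(-\int_{c_0}^{c}\frac{d\gamma}{p(\gamma)-\gamma}\right)\ \ge\ \pi_k(c).
\end{equation}
In that case, there is a rule under which each type $c$ optimally posts the price $p(c)$ and earns $\Pi(c)$.
\end{proposition}

The government can at best leave the whole market to the most efficient firm. Incentive compatibility then forces profit to decay at a rate equal to the inverse of the markup. The target is attainable exactly when this decay never takes a firm below the profit it can guarantee for itself.

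\subsection{The Optimal Rule with a Known Cost.}
Now suppose, as in \citet{mekonnen}, that $c=0$ is known. Let $Q^M\coloneqq Q_1(0)$ be the monopoly output, and let $Q^*(k)$ be the larger solution of $R(Q)=\pi_k(0)$. Consumer surplus is $\int U\,dF$, and total surplus is the value of all goods consumed.

\begin{proposition}\label{prop:known}
Let $c=0$.
\begin{enumerate}[$(a)$]
\item A function $U$ gives the buyers' payoffs in an equilibrium of some rule if and only if $U(\theta)=\E(\theta-\xi)^+$ for a random variable $\xi\in\Theta$ with $\E[\xi D(\xi)]\ge\pi_k(0)$. The rule can be chosen so that the monopolist earns $\E[\xi D(\xi)]$.
\item Consider the rule that closes the public option when $q\ge Q^*(k)$ and imposes the floor otherwise. It has an equilibrium with posted price $P(Q^*(k))$, and this equilibrium maximizes both consumer surplus and total surplus over all rules and equilibria.
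\item The price $P(Q^*(k))$ is below the monopoly price and is strictly decreasing in $k$.
\end{enumerate}
\end{proposition}

By part $(a)$, a public option can do for buyers exactly what full control of the firm could do under a revenue requirement of $\pi_k(0)$. This holds whatever welfare weights the government uses. In part $(b)$ the capacity is a backstop that nobody uses in equilibrium. A slightly lower threshold makes it strictly optimal for the firm to comply.

To compare this rule with the lottery, I use Proposition 1 of \citet{mekonnen}. It states that under the lottery the monopolist serves the types above a cutoff $\theta^*\in(p_1(0),\tb)$ with $F(\theta^*)>k$ and
\begin{equation}\label{eq:mek}
\left(1-\frac{k}{F(\theta^*)}\right)\varphi(\theta^*)=\frac{k\,\theta^*D(\theta^*)}{F(\theta^*)^2}.
\end{equation}

\begin{corollary}\label{cor:lottery}
Let $c=0$.
\begin{enumerate}[$(a)$]
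\item For every $k$, some rule has an equilibrium that the monopolist and every buyer with $\theta>0$ strictly prefer to the outcome under the lottery.
\item Suppose that $R''(Q^M)$ exists and is negative, and let
\[
\sigma\coloneqq\sup_{0<s<1-Q^M}\frac{P(Q^M)-P(Q^M+s)}{s}.
\]
As $k\to0$, the optimal rule raises both consumer surplus and total surplus above their monopoly levels by
\[
\big(1+o(1)\big)\,P(Q^M)\sqrt{\frac{2\sigma Q^M k}{|R''(Q^M)|}}\,,
\]
whereas the lottery changes them by $O(k)$.
\end{enumerate}
\end{corollary}

With uniform valuations on $[0,1]$, we have $\pi_k(0)=(1-k)^2/4$ and $Q^*(k)=(1+\sqrt{2k-k^2})/2$. At $k=0.1$, the optimal rule raises consumer surplus from $0.125$ to $0.258$, and the lottery raises it to $0.174$. Total surplus under the lottery is $(3+k^2)/8$, so the lottery needs $k\approx0.83$ to match the total surplus that the optimal rule attains at $k=0.1$.

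\section{Extensions}\label{sec:ext}

\subsection{Oligopoly.}
Let $n\ge2$ firms share a marginal cost $c$ that the government does not observe. After the rule is announced, they simultaneously choose quantities $q_i\ge0$ with total $q$. As in \citet{mekonnen}, the private market clears through the cutoff mechanism with sales $q$, and the price is zero if $q\ge1$. An equilibrium is now a pure-strategy Nash equilibrium with $q<1$. This restriction only discards equilibria in which costless firms flood the market. Symmetry is not required.

\begin{proposition}\label{prop:olig}
Let $N>n$. Proposition~\ref{prop:main} holds for $n$ firms with $a=n/N$. Corollary~\ref{cor:quarter} holds with $p_{n+1}$ in place of the duopoly price, the power rule with $a=n/(n+1)$ and $M=1$ in place of the square-root rule, and
\[
K\!\left(\frac{n}{n+1}\right)=\frac{n^n}{(n+1)^{n+1}}
\]
in place of $1/4$.
\end{proposition}

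A second firm is thus worth a public capacity of $25\%$ of the market, a third is worth $14.8\%$, and a fourth is worth $10.5\%$. In a given market, the capacity that replicates one more firm is a fraction $(n/(n+1))^n\in(1/e,1/2]$ of that firm's largest output. Perfect competition is far more demanding, since $K(n/N)\to1$ as $N\to\infty$.

\subsection{Waiting Times.}
Some public options may not charge for service. The payment $\tau$ can then be read as a waiting cost, provided that all buyers value time equally. An auction becomes a queue whose length clears the market. The payoffs of buyers and firms are unchanged, so every result on prices and consumer surplus continues to hold. The public option's revenue is now lost to waiting. The rule in Proposition~\ref{prop:known}$(b)$ involves no waiting in equilibrium, so it still maximizes total surplus.

\section{Conclusion}\label{sec:conc}

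Whether a public option disciplines private firms depends on how it is run. A free lottery of almost any size can fail to match the effect of one entrant. A public option that covers a quarter of the market and responds to private sales matches that effect exactly, and no smaller one can do so in every regular market. The government needs to observe only the size of the population and the volume of private sales.

The results assume commitment, including a commitment to leave capacity idle when private sales are high. They also assume a homogeneous good and, in oligopoly, a common cost. Proposition~\ref{prop:schedule} identifies the attainable price schedules, but I have not determined the best one for a given nondegenerate prior over costs.

\appendix
\section{Appendix: Proofs}

I begin with three facts about feasible mechanisms.

\begin{lemma}\label{lem:basic}
Fix a rule and a feasible mechanism, and let $S\coloneqq\mu([r,\tb])$.
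\begin{enumerate}[$(i)$]
\item $T\le q\,\E P(q+S)$. If $r$ is deterministic and equality holds, then $U(\theta)=(\theta-P(q+S))^+$.
\item There is a random variable $\xi\in\Theta$ such that $U(\theta)=\E(\theta-\xi)^+$ and almost every type $\theta$ obtains the good with probability $\Pr(\xi\le\theta)$. Moreover, $\E D(\xi)\le q+k$ and $T\le\E[\xi D(\xi)]$.
\item Let $p\in\Theta$. If $U(\theta)\ge\theta-p$ for all $\theta$, then $T\le pq$. If $U(p)=0$, then $T\ge pq$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Let $w(\theta)\coloneqq x(\theta)v(\theta)-t(\theta)=\max_{\theta'}\{x(\theta')v(\theta)-t(\theta')\}$. Since $v(0)=0$, $t\ge0$, and $w\ge0$, we have $w(0)=0$. Both $v$ and $w$ are Lipschitz. Almost everywhere, $v'(\theta)=\Pr(r>\theta)$ and, by the envelope theorem, $w'=xv'$. Integration by parts gives
\begin{equation}\label{eq:rev}
T=\int x\left(v-\frac{v'D}{f}\right)dF=\E J(r),\qquad
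J(\rho)\coloneqq\int_0^\rho x\varphi\,dF+\rho\int_\rho^{\tb}x\,dF .
\end{equation}
Fix $\rho\in\Theta$, and let $s=\mu([\rho,\tb])$ and $p=P(q+s)$. Private sales to types above $\rho$ are $D(\rho)-s$. Sales to types below $\rho$ are therefore $q+s-D(\rho)=F(\rho)-F(p)$, and in particular $p\le\rho$. Because $\varphi$ is strictly increasing,
\[
\int_0^\rho x\varphi\,dF\le\int_p^\rho\varphi\,dF=(q+s)p-\rho D(\rho),
\]
with equality only if $x=\one[\theta\ge p]$ almost everywhere on $[0,\rho]$. Hence
\[
J(\rho)\le(q+s)p-\rho s\le qp .
\]
Taking expectations proves the bound. If $r=\rho$ surely, then $U'=u'+w'$ equals $x$ below $\rho$ and $1$ above $\rho$, almost everywhere. Equality thus gives $U'=\one[\theta\ge p]$ almost everywhere, and $U(0)=0$.

$(ii)$ The payoff $U(\theta)$ is the maximum of
\[
\big[x(\theta')+(1-x(\theta'))y\big]\theta-\big[t(\theta')+(1-x(\theta'))\tau\big]
\]
over reports $\theta'$ and public items $(y,\tau)$. So $U$ is convex with slopes in $[0,1]$ and $U(0)=0$, which gives the representation. A type's overall probability of service is a subgradient of $U$, so it equals $\Pr(\xi\le\theta)$ almost everywhere. Total consumption is then $\E D(\xi)$, which cannot exceed $q+k$. Total payments are $\int(\theta U'-U)\,dF=\E[\xi D(\xi)]$, which is at least $T$ because $\tau\ge0$.

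$(iii)$ We have $U=\theta-(1-x)v-t$, so the first hypothesis says that $t+(1-x)v\le p$. Feasibility gives $t\le xv$. Thus $t\le xt+(1-x)xv\le xp$ for every type. If instead $U(p)=0$, then $u(p)=w(p)=0$ and $v(p)=p$. Hence $x(\theta')p-t(\theta')\le0$ for all $\theta'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:band}]
$(a)$ Under the cutoff mechanism, $S=(D(r)-q)^+$. This satisfies the constraints in \eqref{eq:floor}, and the price is $\E\min\{P(q),r\}=\E P(q+S)\ge\uP_k(q)$. The upper bound follows from Lemma~\ref{lem:basic}$(i)$.

$(b)$ Fix $q$. The minimum in \eqref{eq:floor} is attained, by compactness. Mixing a minimizer with the constant $0$ gives $S_q\in[0,1-q]$ with $\E S_q\le k$ and $\E P(q+S_q)=\hat P(q)$. By the Fenchel--Bunt theorem, every point in the convex hull of a connected planar set is a convex combination of two points of the set. Applying it to the curve $s\mapsto(s,P(q+s))$, we may assume that $S_q$ takes at most two values.

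When $\mu(\Theta)=1-q$, let $r$ be the price in an auction of $S_q$ units. Then $\mu([r,\tb])=S_q$, so capacity is respected. By Lemma~\ref{lem:basic}$(i)$, every feasible mechanism with sales $q$ has $T\le q\hat P(q)$. By the calculation in $(a)$, the cutoff mechanism has price $\hat P(q)$.
\end{proof}

I prove Propositions~\ref{prop:main} and~\ref{prop:olig} and Corollary~\ref{cor:quarter} together. Let $1\le n<N$ and $a=n/N$. Given a rule, let $A$ be the set of pairs $(q,p)$ of positive private sales and average price $p=T/q$ that the private side can bring about. These pairs come from all feasible mechanisms if $n=1$, and from cutoff mechanisms if $n\ge2$. The set $A$ does not depend on $c$. The next lemma drives all the lower bounds. It assumes no continuity of the rule or of the equilibrium selection.

\begin{lemma}\label{lem:ceiling}
If a rule secures $p_N$, then $D(p)\ge m^{1-a}q^a$ for every $(q,p)\in A$.
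\end{lemma}

\begin{proof}
By Proposition~\ref{prop:band}$(a)$, every $(q,p)\in A$ has $p<\tb$ and $q\le D(p)$.

\emph{Step 1.} Take $(q',p')\in A$ and a cost $c$ with $p_N(c)<p'$. Consider the equilibrium that secures $p_N(c)$. Its sales $q$ are positive, since otherwise a firm would gain by selling $q'$ at $p'>c$. Its average price $p$ satisfies $c\le p\le p_N(c)$, by nonnegativity of profit and Lemma~\ref{lem:basic}$(iii)$. The largest firm sells $q_i\ge q/n$, and
\[
(p'-c)(q'-q+q_i)\le(p-c)\,q_i .
\]
Indeed, if $q'-q+q_i\ge0$, the left side is this firm's profit from moving the market to $(q',p')$. Otherwise the left side is negative. Rearranging and using $p<p'$ gives
\begin{equation}\label{eq:dev}
q'\le q\left[1-\frac{p'-p}{n(p'-c)}\right].
\end{equation}

\emph{Step 2.} Fix $b\in(1,N/n)$ and $\hat p\in(p_{nb}(0),\tb)$. Let $m_b\coloneqq Q_{nb}(0)$ and
\[
H\coloneqq\sup\big\{q/D(p)^b:(q,p)\in A,\ p\le\hat p\big\}\le D(\hat p)^{1-b}<\infty .
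\]
I claim that $H\le m_b^{1-b}$. Take $(q',p')\in A$ with $p'\le\hat p$. If $p'\le p_{nb}(0)$, then $q'/D(p')^b\le D(p')^{1-b}\le m_b^{1-b}$.

Otherwise, set $c\coloneqq\varphi_{nb}(p')\in(0,\tb)$. Since $nb<N$, we have $\varphi_N(p')>c$. Hence $p_N(c)<p'$, and Step 1 applies. Let $(q,p)$ be the pair from that step, and put $\lambda\coloneqq D(p')/D(p)$. Then
\[
\lambda\le\frac{D(p')}{Q_N(\varphi_{nb}(p'))}\le\lambda_0<1,
\]
where $\lambda_0$ is the maximum of the middle expression, a continuous function of $p'$, over $[p_{nb}(0),\hat p]$.

Concavity of $R$ gives $pD(p)\le p'D(p')+\varphi(p')\big(D(p)-D(p')\big)$, which rearranges to
\[
\frac{(p'-p)f(p')}{D(p')}\ge1-\lambda .
\]
By the choice of $c$, we have $n(p'-c)=D(p')/(bf(p'))$. So \eqref{eq:dev} yields $0<q'\le q\,[1-b(1-\lambda)]$, that is,
\[
\frac{q'}{D(p')^b}\le\frac{q}{D(p)^b}\,g(\lambda),\qquad g(\lambda)\coloneqq\lambda^{-b}\big[1-b(1-\lambda)\big]>0 .
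\]
Now $g(1)=1$ and $g'(\lambda)=b(b-1)\lambda^{-b-1}(1-\lambda)>0$ on $(0,1)$, so $g(\lambda)\le g(\lambda_0)<1$. Also $(q,p)\in A$ and $p<\hat p$. Therefore $q'/D(p')^b\le g(\lambda_0)H$.

The two cases give $H\le\max\{m_b^{1-b},\,g(\lambda_0)H\}$. Since $H$ is finite and $g(\lambda_0)<1$, the claim follows.

\emph{Step 3.} Letting $\hat p\uparrow\tb$ shows that $q\le m_b^{1-b}D(p)^b$ on all of $A$. As $b\uparrow1/a$, we have $m_b\to m$, because $\varphi_\nu(\theta)$ is jointly continuous in $(\nu,\theta)$ and strictly increasing in $\theta$. Hence $q\le m^{1-1/a}D(p)^{1/a}$, which is the desired inequality.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main} and the first part of Proposition~\ref{prop:olig}]
$(a)$ Under the power rule, total supply is $Q(q)=\max\{q,M^{1-a}q^a\}$, an increasing bijection of $[0,1]$. The cutoff mechanism has price $\hat P(q)=P(Q(q))$. Define
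\[
\Psi(q)\coloneqq q^n\big(\hat P(q)-c\big).
\]
We have $q^n\le M^{n-N}Q(q)^N$, with equality when $Q(q)\le M$. The function $Q^N(P(Q)-c)$ has derivative $NQ^{N-1}\big(\varphi_N(P(Q))-c\big)$. It therefore has a positive maximum, attained only at $Q_N(c)\le m\le M$. It follows that $\Psi$ has a unique maximizer $q^*$, given by $Q(q^*)=Q_N(c)$.

Suppose $n=1$. By Lemma~\ref{lem:basic}$(i)$, a feasible mechanism with sales $q$ earns at most $\Psi(q)$, and the cutoff mechanism earns exactly that. So an equilibrium exists, and every equilibrium has sales $q^*$ and equality in Lemma~\ref{lem:basic}$(i)$. Hence $U(\theta)=(\theta-p_N(c))^+$.

Suppose $n\ge2$, and let each firm produce $q^*/n$. If one firm deviates to $q_i$ and earns a positive profit at the new total $q$, the inequality of arithmetic and geometric means gives
\[
q_i\,(q^*/n)^{n-1}\big(\hat P(q)-c\big)\le n^{-n}\Psi(q)\le n^{-n}\Psi(q^*)=(q^*/n)^n\big(\hat P(q^*)-c\big).
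\]
So the deviation does not pay, and the profile is an equilibrium.

Now take any equilibrium, with total $q<1$. Its price exceeds $c$. Otherwise $q>0$, and an active firm would gain by exiting if the price were below $c$, or by cutting output slightly if it equaled $c$. Thus all firms are active. If $q>M$, summing the first-order conditions gives $\varphi_n(P(q))=c$. Then $q=Q_n(c)<Q_N(c)\le M$, a contradiction. So $q\le M$. No firm gains from a small cut, and summing these conditions gives
\[
0\le n\big(\hat P(q)-c\big)+q\hat P'_-(q)=n\big[\varphi_N(P(Q(q)))-c\big],
\]
where $\hat P'_-$ is the left derivative. Hence $Q(q)\le Q_N(c)$. If $q<M$, then $\hat P$ is differentiable at $q$ and equality holds. If $q=M$, then $Q(q)=M\ge Q_N(c)$ and equality holds again. Both the private and the public price therefore equal $p_N(c)$.

$(b)$ Suppose a rule replicates $p_N$, so that it also secures $p_N$. As $c$ ranges over $[0,\tb)$, $Q_N(c)$ ranges over $(0,m]$. Choose $c$ with $Q_N(c)=ma^{a/(1-a)}$, and let $q$ be private sales in the replicating equilibrium. If $q>0$, the average price is $p_N(c)$ by Lemma~\ref{lem:basic}$(iii)$, and Lemma~\ref{lem:ceiling} gives $q\le ma^{1/(1-a)}$. This bound also holds if $q=0$. By Lemma~\ref{lem:basic}$(ii)$,
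\[
k\ge Q_N(c)-q\ge m\big(a^{a/(1-a)}-a^{1/(1-a)}\big)=K(a)m .
\]

$(c)$ Suppose a rule secures $p_N$. The price of the cutoff mechanism with sales $q>0$ is at least $\uP_k(q)$ by Proposition~\ref{prop:band}$(a)$, and at most $P(m^{1-a}q^a)$ by Lemma~\ref{lem:ceiling}. This gives \eqref{eq:secure}.

Conversely, under \eqref{eq:secure} the curve $\hat P(q)=P(\max\{q,m^{1-a}q^a\})$ lies between $\uP_k$ and $P$. Take the rule that Proposition~\ref{prop:band}$(b)$ provides for it. By the argument in $(a)$ with $M=m$, there is an equilibrium in which the private market posts the price $p_N(c)$. Any buyer can pay this price, so the rule secures $p_N$.

If $f$ is nonincreasing, then $\uP_k(q)=P(\min\{q+k,1\})$ by Jensen's inequality. Condition \eqref{eq:secure} then says that $k\ge m^{1-a}q^a-q$ for all $q$, that is, $k\ge K(a)m$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quarter} and the second part of Proposition~\ref{prop:olig}]
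Let $N=n+1$, so that $a=1-1/N$. Sufficiency is part $(a)$ above with $M=1$. For the other two statements, define for integers $j\ge2$
\[
R^j(z)\coloneqq1-(1-z)^j-az-(1-a)z^j,\qquad P^j(z)\coloneqq R^j(z)/z .
\]
We have $R^j(0)=R^j(1)=0$, and $(R^j)''<0$ on $[0,1]$. So $P^j$ is a polynomial with $P^j(1)=0$ and $(P^j)'(z)=\int_0^1s\,(R^j)''(sz)\,ds<0$. It is therefore the inverse demand of a regular distribution. Let $m^j$ and $\uP^j_k$ denote the corresponding $m$ and $\uP_k$.

As $j\to\infty$, we have $P^j(z)\to1/z-a$ and $(R^j)'(z)\to-a$, uniformly on compact subsets of $(0,1)$. The function $\varphi_N$ of the $j$th market, evaluated at $P^j(z)$, equals $aP^j(z)+(1-a)(R^j)'(z)$. This tends to $a(1/z-1)>0$ for each $z\in(0,1)$. Hence $m^j\to1$.

Suppose $k<K(a)$. Let $z_0\coloneqq a^n\le1/2$ and $q\coloneqq az_0$, so that $q^a=z_0$ and $q+K(a)=z_0$. The tangent to $1/z-a$ at $z_0$ is
\[
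\ell(z)\coloneqq\frac{2z_0-z}{z_0^2}-a .
\]
It is decreasing, lies below $1/z-a$, and has $\ell(1)<0$. Thus $P^j\ge0>\ell$ on a fixed interval $[z_1,1]$ with $z_1<1$, while $P^j$ converges uniformly on $[q,z_1]$. So $P^j\ge\ell-\varepsilon_j$ on $[q,1]$ for some $\varepsilon_j\to0$. By \eqref{eq:floor},
\[
\liminf_j\uP^j_k(q)\ge\ell(q+k)>\ell(z_0)=\lim_jP^j\big((m^j)^{1-a}q^a\big).
\]
Condition \eqref{eq:secure} fails for large $j$, so no rule secures $p_N$ in that market.

Finally, fix $k<1$ and let $q=1/j$. Under a rule that uses only free lotteries, the cutoff mechanism with sales $q$ has a price of at least
\[
\left(1-\frac{k}{1-q}\right)P^j(q)=\big(1+o(1)\big)(1-k)(1-e^{-1})\,j .
\]
If the rule secured $p_N$, Lemma~\ref{lem:ceiling} and the bound $P^j(z)\le1/z$ would cap this price at $(m^j)^{a-1}j^a$. Since $a<1$, this is impossible for large $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:schedule}]
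Suppose a rule secures $p$. Let $\pi(c)$ and $q(c)$ be profit and sales in the securing equilibrium. By Proposition~\ref{prop:band}$(a)$, $\pi(c)\ge\pi_k(c)$. As a maximum of affine functions with slopes in $[-1,0]$, $\pi$ is Lipschitz, and $\pi'=-q$ almost everywhere. Lemma~\ref{lem:basic}$(iii)$ gives $\pi(c)\le(p(c)-c)q(c)$. Hence $\pi'(c)\le-\pi(c)/(p(c)-c)$ almost everywhere, and $\pi/\Pi$ is nonincreasing.

It remains to show that $\pi(c_0)\le\Pi(c_0)$. This is immediate if $q(c_0)\le D(p(c_0))$. Otherwise $q(c_0)>D(p(c_0))\ge Q_1(c_0)$. Since $R(z)-c_0z$ is decreasing beyond $Q_1(c_0)$, we get $\pi(c_0)\le R(q(c_0))-c_0q(c_0)\le\Pi(c_0)$. Therefore $\pi_k\le\pi\le\Pi$.

Conversely, assume \eqref{eq:schedule} and define $q(c)\coloneqq\Pi(c)/(p(c)-c)>0$. I first show that
\begin{equation}\label{eq:ic}
\big(p(c')-c\big)\,q(c')\le\Pi(c)\qquad\text{for all }c,c'\in[c_0,c_1].
\end{equation}
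This is clear if $p(c')\le c$. Otherwise, monotonicity of $p$ gives, for either order of $c$ and $c'$,
\[
\ln\frac{\Pi(c)}{\Pi(c')}=-\int_{c'}^c\frac{d\gamma}{p(\gamma)-\gamma}\ge-\int_{c'}^c\frac{d\gamma}{p(c')-\gamma}=\ln\frac{p(c')-c}{p(c')-c'},
\]
which is \eqref{eq:ic}. In particular, $q(c)=q(c')$ implies $p(c)=p(c')$.

Next, the chain rule for continuous functions of bounded variation gives
\[
\ln\frac{D(p(c))}{q(c)}=\int_{c_0}^c\left[\frac{1}{p(\gamma)-\gamma}-\frac{f(p(\gamma))}{D(p(\gamma))}\right]dp(\gamma).
\]
The integrand is nonnegative because $\varphi(p(\gamma))\le\gamma$. Thus $q(c)\le D(p(c))$, that is, $p(c)\le P(q(c))$. Condition \eqref{eq:schedule} and the definition of $\pi_k$ give $p(c)\ge\uP_k(q(c))$.

Set $\hat P(q(c))=p(c)$ for each $c$, set $\hat P=\uP_k$ at all other quantities, and apply Proposition~\ref{prop:band}$(b)$. Type $c$ earns $\Pi(c)$ by selling $q(c)$ at the posted price $p(c)$. By \eqref{eq:ic}, it earns no more at any $q(c')$. At any other quantity it earns at most $\pi_k(c)\le\Pi(c)$.
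\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:known}]
$(a)$ Equilibrium revenue is at least $\pi_k(0)$ by Proposition~\ref{prop:band}$(a)$, so necessity follows from Lemma~\ref{lem:basic}$(ii)$.

For sufficiency, let $x(\theta)=\Pr(\xi\le\theta)$ and $t(\theta)=\E\big[\xi\,\one[\xi\le\theta]\big]$. Close the public option if $d\mu=(1-x)\,dF$. For every other $\mu$, follow the rule of Proposition~\ref{prop:band}$(b)$ with $\hat P=\uP_k$. The mechanism $(x,t)$ is feasible, gives buyers $\E(\theta-\xi)^+$, and has revenue $\E[\xi D(\xi)]$. By \eqref{eq:rev}, any feasible mechanism with the same $\mu$ has the same revenue. Any other feasible mechanism earns at most $\pi_k(0)$. So $(x,t)$ is an equilibrium.

$(b)$ Write $Q^*=Q^*(k)$, and note that $Q^*\ge Q^M$. Sales $q\ge Q^*$ yield at most $R(q)\le R(Q^*)=\pi_k(0)$. Sales $q<Q^*$ yield at most $q\uP_k(q)\le\pi_k(0)$. Posting $P(Q^*)$ is therefore optimal.

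Let $V(z)\coloneqq\int_0^zP$, which is increasing and concave. This equilibrium has total surplus $V(Q^*)$ and consumer surplus $V(Q^*)-\pi_k(0)$. In any equilibrium of any rule, take $\xi$ from Lemma~\ref{lem:basic}$(ii)$ and let $Z=D(\xi)$. Total surplus is $\E V(Z)$, and consumer surplus is $\E V(Z)-\E R(Z)$. Since $R(\E Z)\ge\E R(Z)\ge\pi_k(0)$, we have $\E Z\le Q^*$. Hence $\E V(Z)\le V(Q^*)$, and consumer surplus is at most $V(Q^*)-\pi_k(0)$.

$(c)$ Let $0\le k<k'<1$ and $\lambda=(k'-k)/(1-k)$, with $\uP_0=P$. Take a minimizer $S$ in \eqref{eq:floor} at capacity $k$, and replace it by $1-q$ with independent probability $\lambda$. The result has mean at most $k'$. Since $P(1)=0$, we get $\uP_{k'}\le(1-\lambda)\uP_k$, and so $\pi_{k'}(0)\le(1-\lambda)\pi_k(0)$. Also $\pi_k(0)>0$, because $\uP_k(q)>0$ for $q<1-k$. Thus $\pi_k(0)$ is strictly decreasing in $k$, and $Q^*(k)$ is strictly increasing from $Q^*(0)=Q^M$.
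\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lottery}]
$(a)$ Let $\beta=k/F(\theta^*)<1$. Under the lottery, buyers obtain $\beta\theta+(1-\beta)(\theta-\theta^*)^+$, and the monopolist earns $(1-\beta)\theta^*D(\theta^*)\ge\pi_k(0)$. Since $\theta^*>p_1(0)$, there is $\beta'\in(\beta,1)$ with $(1-\beta')R(Q^M)>(1-\beta)\theta^*D(\theta^*)$. Apply Proposition~\ref{prop:known}$(a)$ with $\xi=0$ with probability $\beta'$ and $\xi=p_1(0)$ otherwise. Profit rises strictly. Buyers obtain $\beta'\theta+(1-\beta')(\theta-p_1(0))^+$, which is strictly higher for all $\theta>0$.

$(b)$ We have $0<\sigma<\infty$ because $P$ is strictly decreasing and continuously differentiable. From $\uP_k(Q^M)\ge P(Q^M)-\sigma k$, we get $\pi_k(0)\ge R(Q^M)-\sigma Q^Mk$.

For the reverse bound, fix $\varepsilon>0$. Choose $s\in(0,1-Q^M)$ and a neighborhood of $Q^M$ on which $q+s<1$ and $q\,(P(q)-P(q+s))/s\ge\sigma Q^M-\varepsilon$. For $k\le s$, let $S=s$ with probability $k/s$ and $S=0$ otherwise. On the neighborhood, this gives $q\uP_k(q)\le R(Q^M)-(\sigma Q^M-\varepsilon)k$. Outside it, $q\uP_k(q)\le R(q)$ is bounded away from $R(Q^M)$. Hence
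\[
R(Q^M)-R(Q^*(k))=\sigma Q^Mk+o(k).
\]
It follows that $Q^*(k)\to Q^M$, and Taylor's theorem gives
\[
Q^*(k)-Q^M=\big(1+o(1)\big)\sqrt{2\sigma Q^Mk/|R''(Q^M)|}.
\]
The gain in total surplus is $V(Q^*(k))-V(Q^M)=(1+o(1))P(Q^M)(Q^*(k)-Q^M)$. The gain in consumer surplus differs from it by $O(k)$.

Under the lottery, $F(\theta^*)>F(p_1(0))>0$. So $\beta=O(k)$, and \eqref{eq:mek} gives $R'(D(\theta^*))=\varphi(\theta^*)=O(k)$. Since $R'$ is strictly decreasing and $R''(Q^M)<0$, this implies $D(\theta^*)-Q^M=O(k)$. Both surpluses therefore change by $O(k)$.
\end{proof}

\end{document}
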